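# How to Get a Perfect Sample from an Untrusted Sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monotone coupling from the past needs no bound on the mixing time. It is always correct, and it is fast whenever the Markov chain is. We show that this guarantee comes from the monotonicity of the distribution, and does not require a monotone algorithm. For every attractive (FKG) system, an arbitrary approximate sampler can be turned into a perfect one. The output is exactly correct even if the sampler is wrong, and the overhead is polynomial if the sampler is right on the system and its conditionings. The main tool is a test, carried out along a random maximal chain, which detects missing phases in polynomial time. One consequence is a single perfect sampler that runs in polynomial time on every self-reducible class of attractive systems on which any sampler does. We also prove a converse. For pair interactions with arbitrary external fields, unless NP = RP, such a guarantee is possible only for attractive interactions, even when the sampler is the Glauber dynamics.

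## 1. Introduction

Much of the appeal of coupling from the past (CFTP) is that the user need not know when the Markov chain has mixed. For a monotone chain, the expected running time is within a logarithm of the lattice height times the true mixing time (Propp and Wilson 1996). The answer is right however large that time turns out to be. Read-once CFTP (Wilson 2000) shares this property. We call a sampler *self-verifying* if it is exact on every input, and is efficient on those inputs where a given approximate sampler happens to work.

Outside the monotone setting, self-verification has been achieved one application at a time, usually with bounding chains (Huber 2004), and often on a smaller range of parameters than that of rapid mixing. The difficulty arises even for ferromagnets. The algorithms designed to cross bottlenecks, such as tempering or a trained generative model, are generally not monotone, and looking at their output does not reveal a phase that they never visit.

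Göbel, Liu, Manurangsi, and Pappik (2024) convert approximate samplers into perfect ones in great generality, but their conversion needs an accuracy guarantee that is known in advance. Bhatnagar, Bogdanov, and Mossel (2011) showed that diagnosing convergence is hard for chains specified by arbitrary circuits. Here we determine which pair interactions admit self-verification. When they do, it is available for every algorithm at once.

An *attractive system* is a log-supermodular weight, with values at most $2^L$, on the order ideals of an $n$-element poset. A *pinning* conditions on an initial segment of the coordinates. (Full definitions are in § 2.) Examples include the ferromagnetic Ising model with fields of mixed signs, the random-cluster model with $q\ge1$, the bipartite hard-core model, and uniformly random order ideals.

The untrusted sampler is any randomized procedure Draw($\tau,T$). It is given a pinning $\tau$, is run with fresh coins and no memory of earlier calls, and is stopped after $T$ steps. Let $T^*$ be the least time such that, for all $T\ge T^*$ and all $\tau$, its output is within total variation distance $\varepsilon=1/(300n^4)$ of the pinned distribution. We allow $T^*=\infty$, and the algorithm is not told $T^*$.

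**Main Result, part 1:** *There is an algorithm which, given an attractive system and any procedure Draw, outputs a sample from exactly the desired distribution, in expected time $\mathrm{poly}(n,L)\cdot\min(T^*,2^n)$. Given a list of up to $n$ procedures, it achieves this bound with the smallest of their values of $T^*$.*

For the converse, fix a finite set $\mathcal F$ of $q\times q$ matrices with positive rational entries. An *$\mathcal F$-system* is a graph with a matrix from $\mathcal F$ on each oriented edge, and a nonzero vector of nonnegative rational spin weights (a field) at each site. Call $\mathcal F$ *attractive* if the spins can be totally ordered so that every $M\in\mathcal F$ satisfies
$$M(a,c)M(b,d)\ge M(a,d)M(b,c)\qquad\text{whenever } a>b \text{ and } c>d .$$

**Main Result, part 2:** *If $\mathrm{NP}\ne\mathrm{RP}$, the following are equivalent.*

*(a) $\mathcal F$ is attractive.*

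*(b) There is a perfect sampler for $\mathcal F$-systems whose expected time is polynomial in the input size and the mixing time of the Glauber dynamics.*

*(c) For every polynomial-time procedure Draw there is a perfect sampler for $\mathcal F$-systems that takes expected polynomial time on the systems for which Draw is $\varepsilon$-accurate under all pinnings.*

*When (a) fails, (b) fails even if polynomial time is demanded only on bounded-degree systems whose relaxation time is linear in the number of sites.*

We do not show that every attractive system can be sampled in polynomial time. That would give a fully polynomial approximation scheme for #BIS (Dyer, Goldberg, Greenhill, and Jerrum 2004), for which Liu and Yin (2026) recently obtained an $\exp(\tilde O(n^{1/3}))$ algorithm. What we show is that a fast algorithm, however it is found, needs no proof of correctness in order to yield perfect samples.

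Our test builds on the perturbation identity of Hazan and Jaakkola (2012) and the greedy inequality of Edmonds (1970). Liu and Yin combine that identity with the Lovász extension to obtain a concave variational principle, which they use for lower bounds on the partition function. Our random chain supplies upper bounds, in the spirit of the martingale duality of Rogers (2002) and Haugh and Kogan (2004).

In § 2 we set up notation, and in § 3 we give the test. In § 4 we use it to sample, and in § 5 we bound the running time and draw some consequences. We turn to interactions that are not attractive in § 6, and to their Glauber dynamics in § 7.

## 2. Background on attractive systems

Let $\prec$ be a partial order on $\{1,\dots,n\}$, with $n\ge2$, numbered so that $i\prec j$ implies $i<j$. A *state* is an order ideal, written as a string $x\in\{0,1\}^n$. Each state has an integer weight $w(x)\in[1,2^L]$, and
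$$w(x\wedge y)\,w(x\vee y)\ge w(x)\,w(y).$$
We use $w$ only by evaluating it, and we count an evaluation as one step. We wish to sample from $\pi(x)=w(x)/Z$.

A *prefix* is an initial segment of a state, and a pinning conditions on a prefix. Let $Z(\sigma)$ be the total weight of the states that begin with $\sigma$, so that $Z(\sigma)=0$ if $\sigma$ is not a prefix. Put $\Lambda=n+L$. Then $1\le Z(\sigma)\le 2^\Lambda$ for every prefix. By the four functions theorem (Ahlswede and Daykin 1978), $Z$ is log-supermodular on the strings of each length. In particular,
$$Z(\sigma1)/Z(\sigma0)\ \text{ is nondecreasing in the prefix }\sigma. \tag{1}$$

For an $\mathcal F$-system we order the sites. A pinning then fixes the spins at the first few sites, and may restrict the spin at the next one. In the definition of $\varepsilon$ we take $n$ to be $q$ times the number of sites. If $\mathcal F$ is attractive, encode each spin in unary within the ordered list of spins allowed at its site. After clearing denominators, this gives an attractive system whose prefixes are pinnings. So part 1 shows that (a) implies (c). The Glauber dynamics is then monotone, and monotone CFTP shows that (a) implies (b).

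Finally, let $\xi$ be a logistic random variable, so that $\Pr[\xi\le s]=1/(1+e^{-s})$. Then
$$\mathbb E\max(\alpha,\beta+\xi)=\log(e^\alpha+e^\beta), \tag{2}$$
and this also holds when $\beta=-\infty$.

## 3. The chain test

A *table* assigns to each prefix a rational number $\hat Z(\sigma)\in[1,2^\Lambda]$ with polynomially many bits, and agrees with $w$ on the states. We write $t=\log\hat Z$, with $t=-\infty$ on strings that are not prefixes, and
$$a(\sigma)=t(\sigma1)-t(\sigma0).$$
Define $\delta$ by $e^\delta=1+1/(8n^3)$, so that $1/(9n^3)\le\delta\le1/(8n^3)$. A prefix $\sigma$ is *consistent* if
$$\bigl|t(\sigma)-\log(e^{t(\sigma0)}+e^{t(\sigma1)})\bigr|\le\delta .$$

An overestimate of $Z$ is easily caught by walking down the table and checking consistency. Underestimates are the real problem. A table that omits a whole phase can be consistent everywhere that such a walk is likely to go. To catch it we follow many prefixes at once. They form a maximal chain from $0\cdots0$ to $1\cdots1$, and we insert each new coordinate at the point of the chain where the table is undecided about it. The two tests are given in Figure 1.

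```
PathTest()
    σ := empty string
    repeat n times
        fail unless σ is consistent
        ξ := logistic random variable
        if a(σ)+ξ > 0 then σ := σ1 else σ := σ0

ChainTest()
    σ[0] := empty string
    for k := 0 to n-1
        fail unless σ[0],...,σ[k] are all consistent
        fail unless a(σ[i]) ≤ a(σ[l]) + δ for all i < l
        ξ := logistic random variable
        m := least l with a(σ[l])+ξ > 0, or k+1 if there is none
        if m = 0 then s := 0
        else if m = k+1 then s := k
        else if a(σ[m-1]) = -∞ then s := m
        else pick s from {m-1, m} so that a(σ[s])+ξ has mean 0
        chain := (σ[0]0, ..., σ[s]0, σ[s]1, ..., σ[k]1)
```

**Figure 1.** *The test consists of one run of each procedure. In the last choice of $s$, the two candidate values of $a(\sigma[s])+\xi$ lie on opposite sides of $0$, so the required probabilities exist. Every member of the new chain is a prefix.*

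**Claim.** *If $|t-\log Z|\le\delta/4$ at every prefix, the test always passes. If $|t(\emptyset)-\log Z|>1/(2n)$, it fails with probability at least $1/(8n^2\Lambda)$.*

The first statement follows from (1) and $Z(\sigma)=Z(\sigma0)+Z(\sigma1)$. For the second we treat the two signs of the error separately.

### Overestimates

Suppose that PathTest moves from a consistent $\sigma$ to $\sigma b$. By (2),
$$\mathbb E[t(\sigma b)+\xi b]\ge t(\sigma)-\delta,\qquad \mathbb E[\log Z(\sigma b)+\xi b]\le\log Z(\sigma).$$
So $t-\log Z$ decreases in expectation by at most $\delta$ per step. It never exceeds $\Lambda$, and it is $0$ at a state. Stopping at the first failure gives
$$t(\emptyset)-\log Z\le n\delta+\Lambda\Pr[\text{fail}],$$
which is more than we need.

### Underestimates

Write $\sigma_0<\dots<\sigma_k$ for the current chain, and let $j(\ell)$ be the coordinate in which $\sigma_{\ell-1}$ and $\sigma_\ell$ differ. For a function $g$ on the chain and a string $x\in\{0,1\}^k$, put
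$$\langle g,x\rangle=g(\sigma_0)+\sum_{\ell=1}^k x_{j(\ell)}\bigl(g(\sigma_\ell)-g(\sigma_{\ell-1})\bigr).$$
The coefficient of each $g(\sigma_\ell)$ in this expression is $-1$, $0$, or $1$.

For the analysis only, we grow a true sample $X$ using the *same* logistic variables as the test. Given the first $k$ bits $X_{\le k}$, let $v=k+1$, and set $X_v=1$ exactly when
$$\log Z(X_{\le k}1)+\xi>\log Z(X_{\le k}0).$$
Define
$$D_k=\log Z(X_{\le k})-\langle t,X_{\le k}\rangle .$$
Then $D_0=\log Z-t(\emptyset)$ is the error that we wish to bound, and always $D_k\le 2n\Lambda$.

If the test passes, then $D_n\le0$. Indeed, $t=\log w$ on the final chain, and
$$\log w(X)=\log w(\sigma_0)+\sum_\ell\bigl[\log w(X\wedge\sigma_\ell)-\log w(X\wedge\sigma_{\ell-1})\bigr].$$
The $\ell$th term vanishes if $X_{j(\ell)}=0$. Otherwise, log-supermodularity applied to $X\wedge\sigma_\ell$ and $\sigma_{\ell-1}$ bounds it by $\log w(\sigma_\ell)-\log w(\sigma_{\ell-1})$.

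It remains to show that $D_k$ is nearly a submartingale. Condition on everything before step $k$, and suppose that the checks at this step pass. By (2),
$$\mathbb E[\log Z(X_{\le v})+\xi X_v]=\log Z(X_{\le k}). \tag{3}$$
Define $u$ on the old chain by
$$u(\sigma_\ell)=\begin{cases}t(\sigma_\ell0)&\text{if }\ell<m,\\ t(\sigma_\ell1)+\xi&\text{if }\ell\ge m.\end{cases}$$
By the second check, $u(\sigma_\ell)$ is within $\delta$ of $\max(t(\sigma_\ell0),\,t(\sigma_\ell1)+\xi)$. By (2) and consistency, $|\mathbb E\,u(\sigma_\ell)-t(\sigma_\ell)|\le2\delta$. Hence
$$\mathbb E\langle u,X_{\le k}\rangle\le\langle t,X_{\le k}\rangle+2n\delta. \tag{4}$$

Now consider the function $t(\sigma)+\xi\cdot(\text{last bit of }\sigma)$ along the new chain. It takes the values $u(\sigma_0),\dots,u(\sigma_k)$, with one extra value inserted just before position $m$. The step that adds $v$ has increment $a(\sigma_s)+\xi$. When $1\le m\le k$, the step that adds $j(m)$ has the rest of $u(\sigma_m)-u(\sigma_{m-1})$. When $m=0$ the extra value is at the bottom of the chain, and when $m=k+1$ it is at the top. With the conventions $X_{j(0)}=1$ and $X_{j(k+1)}=0$, in all cases we get
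$$\langle t,X_{\le v}\rangle+\xi X_v=\langle u,X_{\le k}\rangle+(X_v-X_{j(m)})\bigl(a(\sigma_s)+\xi\bigr), \tag{5}$$
where the left side refers to the new chain.

Given $\xi$, the last term in (5) has mean at most $0$:

- If $m=0$, then $X_v-1\le0$ and $a(\sigma_s)+\xi>0$.
- If $m=k+1$, then $X_v\ge0$ and $a(\sigma_s)+\xi\le0$.
- If $a(\sigma_{m-1})=-\infty$, then $\sigma_m1$ is a prefix and $\sigma_{m-1}1$ is not. So $j(m)\prec v$, and therefore $X_v\le X_{j(m)}$, while $a(\sigma_s)+\xi>0$.
- Otherwise $X_v-X_{j(m)}$ is determined by $\xi$, and $s$ was chosen to make the mean $0$.

Combining (3), (4), and (5) gives $\mathbb E D_{k+1}\ge D_k-2n\delta$. Stopping at the first failure, we obtain
$$\log Z-t(\emptyset)\le2n^2\delta+2n\Lambda\Pr[\text{fail}]\le\frac1{4n}+2n\Lambda\Pr[\text{fail}].$$
This proves the claim.

### Implementation

The same test checks the entry $\hat Z(\tau)$ at any prefix $\tau$. Conditioning on $\tau$ forces some later coordinates to be $0$, and the remaining coordinates form a smaller attractive system. We read its table off the original one, and keep the same $\delta$. If no coordinates remain, we check directly that $t(\tau)$ is within $\delta$ of the true value. The bounds in the claim are unchanged.

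The checks are comparisons between rational numbers. To use finitely many coins, draw the uniform variables that determine $\xi$ and $s$ from a grid of $N$ points, and compute the logarithms to polynomially many bits. For each value of $s$, its probability given $\xi$ is monotone on each of a bounded number of intervals. So the law of each step changes by $O(n/N)$.

With $N$ polynomial in $n$ and $L$, the test reads polynomially many bits and table entries. It still always passes an accurate table, and it rejects an entry whose logarithm is off by more than $1/(2n)$ with probability at least
$$c=1/(16n^2\Lambda).$$

## 4. Perfect sampling with an untrusted sampler

For each procedure Draw on our list, and each level $i<n$, we define a random table. At a prefix $\sigma$ of length less than $n$, call Draw($\sigma,2^i$) a total of $\lceil2n/\varepsilon^2\rceil$ times. Any output that is not a state beginning with $\sigma$ is replaced by $\sigma0\cdots0$. Let $b$ be the more frequent next bit, let $\hat p\ge1/2$ be its frequency, and set
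$$\hat Z(\sigma)=\hat Z(\sigma b)/\hat p .$$
Whatever Draw does, this is a table in the sense of § 3. At level $n$ we use the exact table, computed by enumeration.

Entries are computed when first needed and are then stored. This is equivalent to generating all the tables in advance, independently of our other coins. Throughout this section we condition on the tables, so nothing here depends on how Draw behaves.

The algorithm is given in Figure 2. Trial() is the rejection sampler of Jerrum, Valiant, and Vazirani (1986). The first branch of PerfectSample() is a rare exponential-time correction, as used by Göbel et al. (2024).

```
Estimate(τ)
    for each table, in order of level
        if K independent tests at τ all pass, return its entry at τ

Trial()
    Z0 := Estimate(empty string);  x := empty string;  p := 1
    repeat n times
        call Estimate on those of x0 and x1 that are prefixes
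        extend x with probabilities proportional to the estimates
        p := p * (probability of the extension just made)
    accept x with probability min(1, w(x)/(4*Z0*p))

PerfectSample()
    with probability ρ
        fill in all the tables, and compute π and ν by enumeration
        output a sample from (π - (1-ρ)ν)/ρ
    otherwise
        repeat Trial() until it accepts, and output the accepted state
```

**Figure 2.** *Pseudocode for the perfect sampler. Here $\nu$ is the law of the state accepted in the second branch, given the tables. Estimate() always returns, since the exact table passes every test.*

Call an estimate *good* if its logarithm is within $1/(2n)$ of the truth. There are at most $n^2+1$ tables, so an estimate is bad with probability at most $(n^2+1)(1-c)^K$. Imagine that a trial begins by estimating every prefix. The event $G$ that all these estimates are good fails with probability at most
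$$\beta=2^{n+1}(n^2+1)(1-c)^K .$$

On $G$, each extension probability is at least $e^{-1/n}$ times the true conditional probability. So $p\ge\pi(x)/e$, and
$$\frac{w(x)}{Z_0\,p}\le e^{5/4}<4 .$$
The minimum in the acceptance step is therefore inactive on $G$, and the trial accepts $x$ with probability $w(x)/(4Z_0)$. Thus the overall probability of accepting $x$ lies between $\kappa\pi(x)$ and $\kappa\pi(x)+\beta$, where
$$\kappa=\mathbb E\bigl[\mathbf 1_G\,Z/(4Z_0)\bigr].$$
We have $\kappa\ge1/8$ once $\beta\le1/4$.

It follows that $\nu(x)\le\pi(x)+8\beta$. Given $\rho\le1$, choose $K$ so that $8\beta\,2^\Lambda\le\rho$. Since $\pi(x)\ge2^{-\Lambda}$, we get $\nu\le(1+\rho)\pi$, and so $(1-\rho)\nu\le\pi$. Hence the first branch samples from a genuine probability distribution, and the output has law
$$\rho\cdot\frac{\pi-(1-\rho)\nu}{\rho}+(1-\rho)\nu=\pi .$$
This holds for every value of the tables. All the probabilities involved are rational, so fair coins suffice.

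## 5. Performance of the perfect sampler

### The rare branch

We must check that $\rho$ and $K$ can be chosen without circularity. Filling in the tables takes time $2^{O(n)}\mathrm{poly}(L)$. For each table and each prefix, we find the probability that a *single* test passes by enumerating its polynomially many coins. The probability that $K$ tests pass is the $K$th power of this, and so we know the law of every estimate.

A trial that reaches $x$ uses at most $2n+1$ independent estimates, each with at most $n^2+1$ possible values. Summing over these gives $\nu$ exactly. The whole computation takes time $2^{B}K^{O(1)}$, where $B$ is a polynomial in $n$ and $L$ that does not depend on $K$.

Take $\rho=2^{-B}$. Then $K=O((B+\Lambda)/c)$ is polynomial, and so is the expected cost of the rare branch.

### The usual branch

Suppose that $2^i\ge T^*$. By Hoeffding's inequality and a union bound over the prefixes, with probability at least $7/8$ every frequency used in the level-$i$ table is within $2\varepsilon$ of the true conditional probability. Each factor $\hat p$ is then correct to within $e^{\pm8\varepsilon}$, so
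$$|t-\log Z|\le8\varepsilon n\le\delta/4$$
at every prefix. Such a table passes every test.

Let $I$ be the first level that has such a table. The levels are independent and $I\le n$, so $\mathbb E\,2^I=O(\min(T^*,2^n))$. Estimate() never goes beyond level $I$, so a trial costs $\mathrm{poly}(n,L)\,2^I$. Given the tables, the expected number of trials is at most $8$. This proves part 1.

### Consequences

*Markov chains.* Suppose that we have a chain for each pinning, perhaps on an enlarged state space as in tempering. Let Draw run it until its time is used up. We obtain perfect samples in time polynomially related to the largest of the mixing times. The chains need not be monotone or reversible. If they have the wrong stationary distribution, the output is still exact.

*A universal perfect sampler.* Following Levin (1973), let the list consist of the first $n$ programs in a fixed enumeration, each given a description of the system. This is one explicit algorithm, and it is exact on all attractive systems. Suppose that some program samples a pinning-closed class to accuracy $\varepsilon$ in time $T$. Then on that class the universal algorithm takes expected time $\mathrm{poly}(n,L)\,T$, with a constant depending on the program. In particular, if #BIS has a fully polynomial randomized approximation scheme, this algorithm generates uniformly random order ideals in expected polynomial time.

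*Counting.* The tests check approximate counts in the sense of Blum and Kannan (1995). Given any program that claims to count order ideals, we may regard its answers as a table, and in polynomial time either detect that the program is faulty or confirm its answer on our input, with exponentially small error probability. Counting order ideals is equivalent to #BIS under approximation-preserving reductions (Dyer et al. 2004).

*Remark:* No coin is ever read twice, although the table entries are stored. The polynomial overhead is large, and we make no claim that the method is practical as it stands.

## 6. Interactions that are not attractive

For the rest of the article, $\mathcal F$ is not attractive. We first show that it can simulate Ising couplings of both signs. The corresponding dichotomy for optimization is known (Deineko, Jonsson, Klasson, and Krokhin 2008; Kolmogorov and Živný 2013), and the graph used below is adapted from the latter paper.

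### Links

Form a graph whose vertices are the ordered pairs of distinct spins. Join $(a,b)$ to $(c,d)$ if some matrix in $\mathcal F$, or its transpose, satisfies
$$M(a,c)M(b,d)>M(a,d)M(b,c).$$
Reversing all pairs is a symmetry of this graph. We claim that some $(a,b)$ is connected to $(b,a)$.

Suppose not. The graph has an edge, since otherwise $\mathcal F$ would be attractive. Let $Q$ be a component containing an edge. It is disjoint from its reversal $\bar Q$. For fixed $M,c,d$, the logarithm of the ratio of the two sides above has the form $g(a)-g(b)$. So for any third spin $e$,
$$(a,b)\in Q\ \Longrightarrow\ (a,e)\in Q\ \text{ or }\ (e,b)\in Q. \tag{6}$$
An asymmetric relation satisfying (6) is a strict weak order. That is, it ranks the spins into two or more classes of tied spins.

Any other component with an edge, apart from $\bar Q$, would contain only tied pairs. It would then violate its own version of (6), with $e$ taken from a different class. So every edge lies in $Q$ or in $\bar Q$.

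Break the ties arbitrarily. If the defining inequality of attractiveness failed for some $a>b$ and $c>d$, then $(a,b)$ would be joined to $(d,c)$. But the first pair is not in $\bar Q$ and the second is not in $Q$. So $\mathcal F$ is attractive, which is a contradiction.

A path from $(a,b)$ to $(b,a)$ gives a path of sites, each restricted by its field to the two spins of the corresponding pair. Every transfer matrix along it has positive determinant. After summing out the interior, and listing the spins at both ends in the order $a,b$, we have a positive $2\times2$ matrix with negative determinant. Two such paths in series give a positive determinant, and three give a negative one. We call these longer paths *links*.

Write the end spins as $y,z\in\{0,1\}$. A link contributes a factor proportional to $\alpha^y\gamma^ze^{Jyz}$, where $\alpha$, $\gamma$, and $e^J$ are rational, and $J$ has the sign of the determinant. Fields at the ends cancel $\alpha$ and $\gamma$, and parallel links add their values of $J$. So we can realize arbitrarily strong couplings of either sign, with arbitrary rational fields.

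### Failure of (c)

Take a 3-CNF formula with $r$ variables and $m$ clauses, each clause on three distinct variables. Use binary sites $x_1,\dots,x_r$, a switch $y$, and a site $h$ for each clause and each of its seven satisfying patterns. Order the $x_i$ first.

Let $R=2^{C(r+m)}$, with $C$ a large constant. Give each $h=1$ weight $R^2$, and give $y=1$ weight $R^{1-2m}$. Using links, multiply by a factor of at most $R^{-4}$ for each $h=1$ when $y=0$. Multiply by another such factor for each $h=1$ and each $x_i$ that disagrees with its pattern.

For fixed $x$, setting $y$ and all the $h$ to $0$ gives weight $1$. The other settings have total weight $O(m/R)$ if $x$ does not satisfy the formula, and at least $R$ if it does. So for a satisfiable formula, a sample almost always satisfies it. For an unsatisfiable formula, $x$ is within $O(m/R)$ of uniform, even after pinning some of its bits.

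Let Draw choose the unpinned $x_i$ uniformly, and then sample the remaining sites from their conditional law. This takes polynomial time, since given $x$ and $y$ the sites $h$ are independent, and given these the links are independent paths. For unsatisfiable formulas, Draw is $\varepsilon$-accurate under every pinning.

Suppose that (c) held. Run the perfect sampler for ten times its promised expected time. Answer "unsatisfiable" if it halts with an assignment that does not satisfy the formula, and "satisfiable" otherwise. This puts NP in BPP, and hence NP = RP (Ko 1982).

## 7. Glauber dynamics without monotonicity

To show that (b) fails, we need the Glauber dynamics itself to be fast on the negative instances, from every starting state.

### The construction

Let $\alpha=1/128$. We use the following standard consequence of the PCP and parallel repetition theorems (Raz 1998; Feige 1998), obtained by the construction of Feige, Goldwasser, Lovász, Safra, and Szegedy (1996). There are constants $r$ and $\Delta$ such that, for graphs $H$ of degree at most $\Delta$ whose $N=rm$ vertices are partitioned into $m$ cliques of size $r$, it is NP-hard to distinguish these two cases:

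- **Yes:** $H$ has an independent set of size $m$.
- **No:** every independent set of $H$ has size at most $\alpha m$.

By taking disjoint copies we may assume that $m$ is large.

Put a $D$-regular expander on the $m$ cliques, with $D$ a constant multiple of $6$. Choose it so that the nontrivial eigenvalues of its random walk matrix $P$ are at most $\lambda=1/(32r)$ in absolute value (Alon 2021). Let $G$ join two vertices of $H$ when their cliques are adjacent in the expander.

For a set $A$ of *active* vertices, let $e_G(A)$ and $e_H(A)$ count the edges inside $A$, and give $A$ the weight
$$W(A)=\exp\Bigl(Je_G(A)-\tfrac13JD|A|-J'e_H(A)\Bigr).$$
Here $J$ is a large constant and $J'\ge rDJ$. By § 6, this is the marginal of a bounded-degree $\mathcal F$-system with $O(N)$ sites.

Let $\Gamma(A)$ be the set of vertices with more than $D/4$ $G$-neighbors in $A$. Let $f$ count the elements of $A$ in each clique, so that $\|f\|^2\le r|A|$ and
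$$\bigl\|Pf-|A|/m\bigr\|^2\le\lambda^2r|A| .$$
If $|A|\le m/8$, then $Pf>1/4$ on at most $64\lambda^2r|A|$ cliques. Also $e_G(A)=\frac D2f^{\mathsf T}Pf\le\frac D2|A|\,(|A|/m+\lambda r)$. Therefore
$$|A|\le m/8\ \Longrightarrow\ |\Gamma(A)|\le|A|/16\ \text{ and }\ e_G(A)\le D|A|/12. \tag{7}$$

In the Yes case, an independent set of size $m$ has weight $e^{JDm/6}$, while (7) shows that each set with $|A|\le m/8$ has weight at most $1$. So for large $J$,
$$\Pr[\,|A|\le m/8\,]\le2^{N}e^{-JDm/6}\le2^{-m}. \tag{8}$$

### Coalescence in the No case

Run the heat-bath dynamics for $W$ in continuous time. At rate $1$, each vertex draws a uniform number, and becomes active if that number is below its conditional probability of being active. We use the same draws for all starting states.

Call an update *faulty* if its number is below $e^{-JD/12}$. An update that is not faulty can activate $x$ only if $x\in\Gamma(A)$ and $x$ has no active $H$-neighbor. In every other case the log odds of activation are at most $-JD/12$.

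Divide time into $T=2\lceil\log_2N\rceil+8$ epochs of constant length $\ell$. A *node* is a pair $(x,t)$ consisting of a vertex and an epoch. It is *bad* if, during that epoch, $x$ has a faulty update or has no update. Nodes are bad independently, with probability
$$\theta\le e^{-\ell}+\ell e^{-JD/12},$$
which we make as small as we please by choosing first $\ell$ and then $J$. Two nodes are adjacent if their epochs differ by at most $1$, and their vertices are equal or adjacent in $G\cup H$. This graph has bounded degree $\Delta'$.

With probability at least $1-1/N$, both of the following hold:

1. Each epoch has at most $\alpha m$ bad nodes.
2. In each connected set of at least $T/2$ nodes, at most an eighth of the nodes are bad.

The first is a Chernoff bound, for $\theta\le\alpha/(2r)$. For the second, there are at most $NT(e\Delta')^k$ connected sets of size $k$, and each violates the condition with probability at most $2^k\theta^{k/8}$. It suffices to take $2e\Delta'\theta^{1/8}\le1/8$.

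We now show that these two conditions force every pair of trajectories to coalesce. The argument is a contour argument in the manner of Toom (1980), with expansion used as in the decoding of expander codes (Sipser and Spielman 1996).

First, the active set becomes small. At the end of an epoch, the active vertices that were not bad form an independent set of $H$. This is because, of two adjacent such vertices, the one updated last would have been turned off. So at most $2\alpha m$ vertices are active.

During the next epoch, the set $U$ of vertices that have been active so far grows one vertex at a time. Each member was active at the start, or is bad, or lies in $\Gamma(U)$. As long as $|U|\le m/8$, (7) gives $|U|\le3\alpha m+|U|/16$. Hence
$$\text{in each epoch after the first, at most } m/32 \text{ vertices are ever active.} \tag{9}$$

Now suppose that two trajectories differ at the final time. Call $(x,t)$ *live* if $x$ is active in either trajectory at some time in epoch $t$. A disagreement can be created only next to an existing one, and a vertex where the trajectories disagree is active in one of them. So there is a path of live nodes running backwards in time, from a node $z$ in epoch $T$ down to epoch $1$.

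Let $C_s$ be the component of $z$ among the live or bad nodes in epochs $s$ and later. Then $|C_s|\ge T-s+1$.

Take $3\le s\le T/2$ and $(x,t)\in C_s$. If $(x,t)$ or $(x,t-1)$ is bad, that bad node lies in $C_{s-1}$. Otherwise $x$ was made active, in one of the trajectories, by a non-faulty update in epoch $t$ or $t-1$. In that case $x\in\Gamma(A_t)$, where $A_t$ is the set of $y$ such that $(y,t)$ or $(y,t-1)$ is a live node of $C_{s-1}$.

By (9) we have $|A_t|\le m/8$, and clearly $\sum_t|A_t|\le2|C_{s-1}|$. Condition 2 and (7) now give
$$|C_s|\le2\cdot\frac{|C_{s-1}|}8+\frac{2|C_{s-1}|}{16}<\frac{|C_{s-1}|}2 .$$
Thus $|C_2|\ge2^{T/2-2}\cdot T/2>NT$, which exceeds the number of nodes. This is a contradiction.

So with probability at least $1-1/N$, all starting states coalesce by time $\ell T=O(\log N)$. The spectral gap is therefore at least $\log N/(\ell T)$, which is bounded below by a constant $\gamma_0>0$. Applying (9) to a stationary trajectory also gives
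$$\Pr[\,|A|\le m/8\,]\ge1-1/N. \tag{10}$$

### Putting the links back

The Glauber dynamics of the $\mathcal F$-system also updates the interiors of the links. For a function $F$ of all the spins and a set $S$ of sites, let
$$V_S(F)=\bigl\|F-\mathbb E[F\mid\text{spins outside }S]\bigr\|^2 .$$
Put $\bar F=\mathbb E[F\mid A]$. Given $A$, the link interiors are independent. The Efron–Stein inequality and the spectral gap above give
$$\operatorname{Var}F\le\sum_{\text{link interiors }S}V_S(F)+\gamma_0^{-1}\sum_x\bigl\|\bar F-\mathbb E[\bar F\mid A\setminus\{x\}]\bigr\|^2 .$$

Let $S_x$ consist of $x$ and the interiors of its links, and let $F_x=\mathbb E[F\mid\text{spins outside }S_x]$. Then $\bar F_x$ does not depend on the spin at $x$. So the $x$th term of the last sum is at most
$$\|\bar F-\bar F_x\|^2\le\|F-F_x\|^2=V_{S_x}(F).$$

Each of these sets $S$ has bounded size, and the conditional probabilities of its allowed configurations are bounded below. Hence $V_S(F)\le O(1)\sum_{y\in S}V_{\{y\}}(F)$. Each site lies in boundedly many of the sets, so
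$$\operatorname{Var}F\le O(1)\sum_yV_{\{y\}}(F).$$
In the No case, then, the relaxation time is $O(N)$ single-site steps. The smallest stationary probability is $e^{-O(N)}$, so the mixing time is $O(N^2)$.

Suppose that some perfect sampler took expected polynomial time on these systems. Run it for ten times that long, and answer No if it halts with $|A|\le m/8$, and Yes otherwise. By (8) and (10), this decides an NP-hard problem with bounded error. Thus NP = RP, and the proof of part 2 is complete.

*Remark:* For the Ising model $W$, the usual heat-bath random maps really do coalesce after $O(N\log N)$ updates in the No case. Nevertheless, unless NP = RP, no bounding chain or other sound method can report coalescence in polynomial time on all these instances, since read-once CFTP would then give a fast perfect sampler. The gap between coalescent and "officially coalescent" maps (Wilson 2000) cannot in general be closed.

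## 8. Summary and open problems

For attractive systems, any approximate sampler can be made perfect and self-verifying, with polynomial overhead. For every other finite family of positive pair interactions with arbitrary fields, this is impossible even for the Glauber dynamics, unless NP = RP. So the interactions to which monotone CFTP applies are exactly those for which a general guarantee of its kind is available.

Our algorithm is fast when the untrusted sampler works on all pinnings, including the atypical ones that the chain test seeks out. We do not know whether accuracy on the unpinned system would suffice. We also leave open the corresponding classification for interactions with hard constraints, and the problem of making the overhead small enough for practical use. The largest question is whether the universal sampler of § 5 always runs in polynomial time.
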